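\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\shm}{\mathcal{M}}
\newcommand{\shb}{\mathcal{B}}
\newcommand{\shd}{\mathcal{D}}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\rhom}{R\mathcal{H}om}
\newcommand{\isoto}{\xrightarrow{\sim}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\chv}{char}
\renewcommand{\emptyset}{\varnothing}

\title[Global propagation]{Necessary and sufficient conditions for global propagation}
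\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Let $F$ be a complex of sheaves on a manifold $M$, whose micro-support avoids a given cone. When does this local information force $\rsect(M;F)=0$? D'Agnolo and Schapira~\cite[Theorem~1.3]{DS} proved that it does if the cone belongs to a \emph{propagator} with respect to which $\supp(F)$ is proper. Jubin and Schapira~\cite{JS} noticed that the construction of propagators in~\cite[Proposition~4.4(ii)]{DS} fails in general, and obtained propagation for convex cones admitting a Cauchy time function. The recent survey~\cite{S} keeps this hypothesis. These conditions are only sufficient. They also require the micro-support to avoid a \emph{closed} cone outside the zero-section, and by~\cite[Remark~1.6]{DS} this cone cannot simply be replaced by its interior.

We give conditions which are both necessary and sufficient, for \emph{open} cones. For an arbitrary cone, vanishing is equivalent to the existence of certain generating functions, which we call stable propagators. For the interior of the polar of a closed convex cone field, vanishing for all complexes supported in a closed set $A$ is equivalent to the absence of future rays (causal curves without future endpoint) in $A$. No causality or continuity assumption is needed. Without convexity the answer depends on the characteristic of the base field, so that no criterion involving only curves can exist. As an application, we obtain global existence and uniqueness for hyperfunction solutions of hyperbolic systems.

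Several ideas are borrowed. Factoring the constant sheaf through an object orthogonal to $F$ comes from~\cite{DS}. Our generating functions are discrete actions in the manner of Chaperon~\cite{Cha}, and the homological condition on them is a minimax condition as in Viterbo~\cite{V}. Removing micro-support by an infinite positive Hamiltonian deformation appears in Chiu~\cite{Chi} and Kuo~\cite{K}. The closest result we know to the necessity part of Theorem~\ref{th:main} is Asano's characterization~\cite{A} of heavy compact subsets of the cotangent bundle of a closed manifold. The implication (b)$\Rightarrow$(c) of Theorem~\ref{th:convex} is a converse Lyapunov theorem in the line of~\cite{Su,CLS,BS}, and we prove it by the usual widening and smoothing.

\section{Statement of the results}

\subsection{Micro-support}

Manifolds are $C^\infty$ and countable at infinity. We fix a field $k$, and write $\Der(k_M)$ for the unbounded derived category of sheaves of $k$-vector spaces on $M$. A cone in a vector bundle is a subset stable under positive dilations. We write $\lambda^a=-\lambda$ for the opposite cone and $\lambda^\circ$ for the polar cone, and we identify $M$ with the zero-section.

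An open set $\Omega\subset T^*M$ is disjoint from the micro-support $SS(F)$ if and only if $(\rsect_{\{\varphi\ge0\}}F)_x=0$ for all $C^1$-functions $\varphi$ with $\varphi(x)=0$, $d\varphi(x)\in\Omega$. For an open cone $\lambda\subset T^*M$, set
$$
\Pp(\lambda)=\{F\in\Der(k_M)\colon SS(F)\cap\lambda^a=\emptyset\}.
$$
We allow $\lambda$ to meet the zero-section. A condition $\supp(F)\subset A$, with $A$ closed, is then expressed by replacing $\lambda$ with $\lambda_A=\lambda\cup T^*(M\setminus A)$.

\subsection{Stable propagators}

If $Q$ is a non-degenerate quadratic form on $\R^N$ with $d$ negative squares, then $\rsect_c(\{Q\le1\};k)\simeq k[-d]$.

\begin{definition}
Let $\lambda\subset T^*M$ be an open cone and $D\subset M$ a compact set. A \emph{stable propagator} for $\lambda$ over $D$ is a function
$$
S(x,\theta)=Q(\theta)+b(x,\theta)\quad\text{on }M\times\R^N,\qquad N\ge0,
$$
with $Q$ as above and $b\geq0$ smooth and compactly supported, such that
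\begin{itemize}
\item[(P1)] $(x;\partial_xS)\in\lambda$ at every point where $\partial_\theta S=0$ and $S>0$,
\item[(P2)] the generator of $H^d_c(\{Q\le1\};k)$ has zero pull-back to $H^d_c(\{S\le1\}\cap(D\times\R^N);k)$ under the proper map $(x,\theta)\mapsto\theta$.
\end{itemize}
\end{definition}

For $N=0$, this says that $db\in\lambda$ on $\{b>0\}$, and that $b>1$ on $D$.

\subsection{Causal curves}

A \emph{cone field} is a closed cone $\gamma\subset TM$ whose fibers are convex, contain $0$, and contain no line. The fibers may have empty interior, or be $\{0\}$. To $\gamma$ we attach the open cone
\begin{equation}\label{eq:lambda}
\lambda=\Int(\gamma^\circ)=\{(x;\xi)\colon\langle\xi,v\rangle>0\text{ for all }v\in\gamma_x\setminus\{0\}\}.
\end{equation}
Every open cone with non-empty convex fibers is of this form.

\begin{definition}
A \emph{causal curve} is a locally Lipschitz map $c$ from an interval to $M$ with $c'(t)\in\gamma\setminus M$ for almost all $t$. A \emph{future ray} is a causal curve $[0,\infty[\,\to M$ with no limit at infinity. A \emph{past set} is a subset containing $c(0)$ whenever it contains $c(T)$, for any causal curve $c\colon[0,T]\to M$. Past rays and future sets are defined in the same way, using $\gamma^a$.
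\end{definition}

\subsection{Propagation theorems}

\begin{theorem}\label{th:main}
For any open cone $\lambda\subset T^*M$, the following are equivalent:
\begin{itemize}
\item[(a)] $\rsect(M;F)=0$ for every $F\in\Pp(\lambda)$,
\item[(b)] $\lambda$ has a stable propagator over each compact subset of $M$.
\end{itemize}
\end{theorem}

In the convex case one can take $N=0$, and existence is decided by curves.

\begin{theorem}\label{th:convex}
Let $\gamma$ be a cone field, $\lambda=\Int(\gamma^\circ)$, and $A\subset M$ a closed set. The following are equivalent:
\begin{itemize}
\item[(a)] $\rsect(M;F)=0$ for every $F\in\Pp(\lambda)$ with $\supp(F)\subset A$,
\item[(b)] $A$ contains no future ray,
\item[(c)] there is a smooth proper function $\varphi\colon M\to[0,\infty[$ with $d\varphi(x)\in\lambda^a$ for all $x\in A$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{co:propag}
Let $\gamma$ be a cone field and $\lambda=\Int(\gamma^\circ)$.
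\begin{itemize}
\item[(i)] Let $W\subset M$ be closed. The morphism $\rsect(M;F)\to\rsect(M\setminus W;F)$ is an isomorphism for every $F\in\Pp(\lambda)$ if and only if $W$ is a past set containing no future ray.
\item[(ii)] Let $U$ be an open past set whose closure contains no future ray. Then $\rsect(M;F_U)=0$ for every $F\in\Pp(\lambda)$.
\item[(iii)] Let $M\setminus M_0=U^-\sqcup U^+$, where $U^-$ is as in \textup{(ii)} and $U^+$ is an open future set whose closure contains no past ray. Then $\rsect(M;F)\isoto\rsect(M_0;F)$ for every $F\in\Pp(\lambda\cup\lambda^a)$.
\end{itemize}
\end{corollary}

Theorem~\ref{th:convex} and Corollary~\ref{co:propag} also hold with $F$ restricted to bounded complexes, since the counterexamples in their proofs are bounded. This is not so for Theorem~\ref{th:main}: see Remark~\ref{re:unbounded}.

\begin{remark}
The hypotheses of~\cite[Theorem~1.3]{DS} imply condition (b) of Theorem~\ref{th:main}. Indeed, let $F$ satisfy them, and set $\lambda=T^*M\setminus SS(F)^a$. Any $G\in\Pp(\lambda)$ has $SS(G)\subset SS(F)$, hence satisfies them too. The proof in loc.~cit.\ does not use boundedness, so (a) holds, and therefore (b). Further comparisons are made in Section~\ref{se:examples}.
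\end{remark}

\section{Proof of the results}

\subsection{Review on sheaves}

We use the facts below from~\cite[Chapter~5]{KS}. They are stated there for bounded complexes, and extend to $\Der(k_M)$ thanks to the unbounded deformation lemma of~\cite{RS}. For (S4), see~\cite[Proposition~3.4]{GV}.

\begin{itemize}
\item[(S1)] In a distinguished triangle, the micro-support of each term lies in the union of the other two. If $SS(F)\subset M$, the $H^j(F)$ are locally constant. If $0$ is a regular value of $\varphi$, the non-zero covectors in $SS(k_{\{\varphi\ge0\}})$ and in $SS(k_{\{\varphi<0\}})$ are the positive multiples of $d\varphi(x)$, for $\varphi(x)=0$.
\item[(S2)] If $f$ is a submersion, $SS(f^!F)$ is the pull-back of $SS(F)$. If $f$ is proper on $\supp(G)$, then $SS(Rf_*G)\subset\{(f(y);\xi)\colon(y;{}^t\!f'(y)\xi)\in SS(G)\}$, with equality for a closed embedding.
\item[(S3)] If $SS(F)\cap SS(G)\subset M$, then $SS(\rhom(G,F))\subset SS(F)+SS(G)^a$. If $SS(F)\cap SS(G)^a\subset M$, then $SS(F\otimes G)\subset SS(F)+SS(G)$.
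\item[(S4)] $\Pp(\lambda)$ is stable under countable direct sums and products, hence under homotopy limits and colimits of sequences.
\item[(S5)] (\cite[Proposition~5.1.1]{KS}.) Let $V=\R^n$, $(x_0;\xi_0)\in T^*V$, $\kappa,\eps>0$, and
$$
\Sigma_x=\{y\colon\langle\xi_0,y-x\rangle\ge\kappa|y-x|,\ \langle\xi_0,y-x_0\rangle<\eps\}.
$$
If $\rsect_c(\Sigma_x;F)=0$ for all $x$ near $x_0$, then $(x_0;-\xi_0)\notin SS(F)$.
\end{itemize}
Recall also that $H^j_c$ commutes with direct sums of complexes and with filtrant inductive limits of sheaves, and that a half-open interval has no cohomology with compact supports.

\subsection{Proof of Theorem~\ref{th:main}: sufficiency}

Let $F\in\Pp(\lambda)$, let $U$ be a relatively compact open set, and let $S=Q+b$ be a stable propagator over $D=\overline U$. Let $U'$ be a relatively compact open set containing $D$ and the projection of $\supp(b)$. We claim that
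\begin{equation}\label{eq:prozero}
H^j(U';F)\to H^j(U;F)\quad\text{is zero for all }j.
\end{equation}
This gives an exhaustion of $M$ along which all restriction maps vanish, and Milnor's exact sequence then yields $\rsect(M;F)=0$.

To prove~\eqref{eq:prozero} we may replace $M$ by $U'$. Let $p\colon E=M\times\R^N\to M$ be the projection. Since $Rp_!k_{\{Q\le1\}}[d]\simeq k_M$, there is a distinguished triangle
$$
Rp_!k_{\{Q\le1<S\}}[d]\to k_M\xrightarrow{u}Rp_!k_{\{S\le1\}}[d]\xrightarrow{+1}.
$$
View $u$ as a global cohomology class. Its restriction to $D$ is the class in (P2), which is zero. Hence $k_U\to k_M$ factors through the first term of the triangle. By adjunction, it remains to show that
\begin{equation}\label{eq:orth}
\RHom(k_{\{Q\le1<S\}},p^!F)=0.
\end{equation}

Let $r$ and $q$ be the projections of $E\times\R_{>0}$ to $M$ and to $\R_{>0}$. Let $t$ be the coordinate on $\R_{>0}$, and set
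$$
\Sigma=\{Q\le t<S\},\qquad G=\rhom(k_\Sigma,r^!F).
$$
Since $\Sigma\subset\supp(b)\times\R_{>0}$, the map $q$ is proper on $\supp(G)$, and $Rq_*G$ vanishes for large $t$. The sheaf $k_\Sigma$ is the kernel of $k_{\{Q\le t\}}\to k_{\{S\le t\}}$. By (S1), its non-zero micro-support consists of covectors $\tau(dt-d\Phi)$ with $\tau>0$ and $\Phi\in\{Q,S\}$, at points where $\Phi=t$. By (S2) and (S3), an element of $SS(G)$ with non-zero $dt$-component has the form
$$
(x,\theta,t;\ \xi+\tau\partial_x\Phi,\ \tau\partial_\theta\Phi,\ -\tau),\qquad(x;\xi)\in SS(F),\quad\tau>0,\quad\Phi=t>0.
$$
It contributes to $SS(Rq_*G)$ only if $\partial_\theta\Phi=0$ and $\xi=-\tau\partial_x\Phi$. For $\Phi=Q$, this forces $\theta=0$ and $t=0$. For $\Phi=S$, it forces $(x;\xi)\in\lambda^a$ by (P1). Both are impossible. So $Rq_*G$ has locally constant cohomology, and hence is zero. If $i$ is the inclusion of $\{1\}$ in $\R_{>0}$, base change identifies $i^!Rq_*G$ with the left-hand side of~\eqref{eq:orth}. \qed

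\subsection{Proof of Theorem~\ref{th:main}: necessity}

Assume (a). We construct functions $S_m$ satisfying (P1), and show that their sublevel sets define in the limit an object of $\Pp(\lambda)$. Applying (a) to this object will give (P2).

\medskip\noindent\emph{Step 1. Reduction to a vector space.}
Embed $M$ as a closed submanifold of $V=\R^n$, $n\geq1$, and consider the open cone
$$
\tilde\lambda=\{(x;\xi)\in T^*V\colon x\notin M,\text{ or }x\in M\text{ and }\xi|_{T_xM}\in\lambda\}.
$$
By (S2), the objects of $\Pp(\tilde\lambda)$ are the direct images of those of $\Pp(\lambda)$, so $\tilde\lambda$ satisfies (a). A stable propagator for $\tilde\lambda$ over $D\subset M$ restricts to one for $\lambda$. We may thus assume $M=V$. Note that $\lambda\ne\emptyset$, by (a).

\medskip\noindent\emph{Step 2. The functions $S_m$.}
A \emph{box} is a pair $(U,B)$, where $U\subset V$ is an open ball, $B\subset V^*$ is non-empty, compact and convex, and $\overline U\times B\subset\lambda$. There is a countable family of boxes such that every box is contained in one of them. For each member of this family choose $h(x,\xi)=\delta\alpha(x)\beta(\xi)$, where $\alpha,\beta\ge0$ are smooth, $\alpha=1$ on $U$, $\beta=1$ on $B$, and $\supp(h)$ is a compact subset of $\lambda$. Take $\delta>0$ so small that
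\begin{equation}\label{eq:small}
(x;\xi+\partial_xh(x,\xi))\in\lambda\quad\text{for all }(x;\xi)\in\supp(h).
\end{equation}
Let $h_1,h_2,\dots$ be a sequence in which each of these functions occurs infinitely often.

Set $\Theta_m=(V\times V^*)^m$, and write its points as $\theta=(v,\xi,\theta')$ with $\theta'\in\Theta_{m-1}$. Starting from $S_0=Q_0=0$, define functions on $V\times\Theta_m$ by
\begin{align*}
Q_m(\theta)&=Q_{m-1}(\theta')+\langle\xi,v\rangle,\\
S_m^0(x,\theta)&=S_{m-1}(x-v,\theta')+\langle\xi,v\rangle,\\
S_m(x,\theta)&=S_m^0(x,\theta)+h_m(x,\xi).
\end{align*}
The form $Q_m$ is non-degenerate with $mn$ negative squares, and $Q_m\le S^0_m\le S_m$. The function $b_m=S_m-Q_m$ is bounded, with bounded derivatives.

Let us check by induction that $S_m$ satisfies (P1). The equation $\partial_\theta S_m=0$ reads
$$
\partial_{\theta'}S_{m-1}(x-v,\theta')=0,\quad\xi=\partial_xS_{m-1}(x-v,\theta'),\quad v=-\partial_\xi h_m(x,\xi),
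$$
and it implies $\partial_xS_m=\xi+\partial_xh_m(x,\xi)$. If $(x;\xi)\in\supp(h_m)$, we conclude by~\eqref{eq:small}. Otherwise $v=0$, the value and the $x$-derivative of $S_m$ are those of $S_{m-1}$ at $(x,\theta')$, and the induction hypothesis applies.

\medskip\noindent\emph{Step 3. The limit complex.}
Let $U\subset V$ be open, and let $f\le g$ be upper semi-continuous functions $U\to[-\infty,\infty[$. For $\Phi$ continuous on $V\times\Theta_m$, consider the subset $\{f<\Phi\le g\}$ of $U\times\Theta_m$. Its constant sheaf is the kernel of $k_{\{\Phi\le g\}}\to k_{\{\Phi\le f\}}$. Hence there are restriction morphisms when $\Phi$ increases, or when $f$ and $g$ decrease.

Denote by $p$ the projections to $U$. For fixed $(x,v,\theta')$ with $v\ne0$, the set of $\xi$ such that $f<S_m^0\le g$ is empty, or is the product of a half-open interval and $\R^{n-1}$. The part of $\{f<S^0_m\le g\}$ where $v=0$ is $\{f<S_{m-1}\le g\}\times V^*$. Restricting to this part and orienting $V^*$, we get the isomorphism in
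\begin{equation}\label{eq:trans}
Rp_!k_{\{f<S_{m-1}\le g\}}[-n]\xleftarrow{\sim}Rp_!k_{\{f<S^0_m\le g\}}\to Rp_!k_{\{f<S_m\le g\}}.
\end{equation}
So the objects $C_m(f,g)=Rp_!k_{\{f<S_m\le g\}}[mn]$ form an inductive system. Put
$$
H^j(f,g)=\varinjlim_mH^j_c(U;C_m(f,g)).
$$
For $U=V$, put $C_m=C_m(-\infty,1)$, and let $F$ be the homotopy colimit of the $C_m$. The morphisms~\eqref{eq:trans} are natural in $(f,g)$, and we have:
\begin{itemize}
\item[(H1)] if $f\le f'\le g$ and $H^*(f,f')=H^*(f',g)=0$, then $H^*(f,g)=0$;
\item[(H2)] if sequences $f_i\le g_i$ decrease pointwise to $f\le g$, then $H^j(f,g)=\varinjlim_iH^j(f_i,g_i)$;
\item[(H3)] if $Z'\subset Z$ are closed in $U$, and $f$, $g$ are equal to $1$ on $Z'$, $Z$ respectively and to $-\infty$ elsewhere, then $H^j(f,g)=H^j_c(Z\setminus Z';F)$.
\end{itemize}
These follow from the long exact sequence of a triple, from $k_{\{\Phi\le f\}}=\varinjlim_ik_{\{\Phi\le f_i\}}$, and from base change, respectively.

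\medskip\noindent\emph{Step 4. A vanishing lemma.}
Given a box $(U,B)$, call $f\colon U\to\R$ a \emph{$B$-function} if
$$
f(y)-f(z)\le\max_{\eta\in B}\langle\eta,y-z\rangle\quad\text{for all }y,z\in U.
$$
Such functions are Lipschitz, and are stable under minima and convex combinations.

\begin{lemma}\label{le:kill}
If $f\le g$ are $B$-functions which agree outside a compact subset of $U$, then $H^*(f,g)=0$.
\end{lemma}

\begin{proof}
There are $\delta>0$ and $\beta$, with $\beta=1$ on $B$, such that $h_m=\delta\beta(\xi)$ on $U\times V^*$ for infinitely many $m$. Subdividing the segment from $f$ to $g$ and using (H1), we may assume $g-f\le\delta$. It suffices to show that, for each such $m$, the second arrow of~\eqref{eq:trans} induces zero on $H_c^*(U;\,\cdot\,)$.

Set $X=\{f<S_m\le g\}$, and use the coordinates $(x,y,\xi,\theta')$, where $y=x-v$. Fix $(y,\xi,\theta')$ with $\xi\notin B$. Then $S_m$ is, on $U$, the sum of $\langle\xi,x\rangle$ and a constant. Choose $w\in V$ with $\langle\xi,w\rangle>\max_{\eta\in B}\langle\eta,w\rangle$. On any line directed by $w$, the functions $S_m-f\ge S_m-g$ are strictly increasing, and they agree near both ends of the interval cut out by $U$. So this line meets $X$ in a half-open interval, or not at all. It follows that $X\cap\{\xi\notin B\}$ has no cohomology with compact supports, that is,
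$$
H^*_c(X;k)\isoto H^*_c(X\cap\{\xi\in B\};k).
$$
Where $\xi\in B$ we have $S_m=S_m^0+\delta$. Since $g-f\le\delta$, the set $X\cap\{\xi\in B\}$ is disjoint from $\{f<S_m^0\le g\}$. Hence the composite $k_{\{f<S^0_m\le g\}}\to k_X\to k_{X\cap\{\xi\in B\}}$ is zero, and the claim follows.
\end{proof}

\noindent\emph{Step 5. The complex $F$ belongs to $\Pp(\lambda)$.}
Let $(x_0;\xi_0)\in\lambda$. Choose a box $(U,B_0)$ with $x_0\in U$ and $B_0=\{|\xi-\xi_0|\le\kappa\}$, $\kappa>0$. For $\eps>0$ and $x\in U$, consider the $B_0$-functions
$$
g(y)=\langle\xi_0,y-x\rangle-\kappa|y-x|,\qquad f(y)=\min\bigl(g(y),\langle\xi_0,y-x_0\rangle-\eps\bigr).
$$
They differ only where $\kappa|y-x|<\eps+\langle\xi_0,x_0-x\rangle$. This set is relatively compact in $U$ if $\eps$ is small and $x$ is near $x_0$. Moreover $\{f<0\le g\}$ is the set $\Sigma_x$ of (S5).

For $\sigma>0$, let $\chi_\sigma(s)=1+\sigma(1-e^{-s/\sigma})$. Then $\chi'_\sigma>0$, and $\partial_\sigma\chi_\sigma(s)=1-(1+s/\sigma)e^{-s/\sigma}\ge0$. As $\sigma\downarrow0$, the number $\chi_\sigma(s)$ decreases to $1$ if $s\ge0$, and to $-\infty$ if $s<0$.

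The functions $f$ and $g$ are bounded on $U$. By the mean value theorem, $\chi_\sigma\circ f$ and $\chi_\sigma\circ g$ are $B$-functions for $B=[s_1,s_2]\cdot B_0$, with $0<s_1\le s_2$ depending on $\sigma$. This set is compact and convex, and $(U,B)$ is a box because $\lambda$ is a cone. Lemma~\ref{le:kill} gives $H^*(\chi_\sigma\circ f,\chi_\sigma\circ g)=0$. Letting $\sigma\downarrow 0$, we obtain $H^*_c(\Sigma_x;F)=0$ from (H2) and (H3). By (S5), $(x_0;-\xi_0)\notin SS(F)$.

\medskip\noindent\emph{Step 6. Conclusion.}
By (a), $H^0(V;F)=0$. Let $D$ be compact. Since $H^0(D;F)=\varinjlim_m H^0(D;C_m)$, the section $1$ of $C_0=k_V$ has zero image in $H^0(D;C_m)$ for some $m$.

The isomorphism in~\eqref{eq:trans} also holds for $Q_{m-1}$ and $Q_m$ in place of $S_{m-1}$ and $S_m^0$, compatibly with restriction. By induction, $C_0\to C_m$ is therefore an isomorphism $k_V\simeq Rp_!k_{\{Q_m\le1\}}[mn]$ followed by restriction to $\{S_m\le1\}$. This means that $S_m$ satisfies (P2).

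It remains to make the support compact. Let $\rho\colon\Theta_m\to[0,1]$ be smooth, compactly supported, radially non-increasing, and equal to $1$ near $0$. For $R\ge1$, set
$$
S^R=Q_m+\rho(\theta/R)\,b_m.
$$
The second term has compact support, since $b_m\neq0$ and $\theta$ bounded imply $x$ bounded. Its $\theta$-derivative is bounded independently of $R$, while $|\partial_\theta Q_m|=|\theta|$. So the points where $\partial_\theta S^R=0$ have $\theta$ in a fixed ball, near which $S^R=S_m$ for large $R$. This gives (P1). The closed sets $\{S^R\le1\}$ decrease to $\{S_m\le1\}$ as $R\to\infty$, so (P2) also holds for large $R$. \qed

\subsection{Review on causal curves}

From now on $\gamma$ is a cone field and $\lambda$ is given by~\eqref{eq:lambda}. Embed $M$ as a closed submanifold of $V=\R^n$. A partition of unity gives a $1$-form $\omega$ with $\omega(v)\ge|v|$ on $\gamma$. The set $\gamma^1=\gamma\cap\{\omega=1\}$ is closed in $V\times V$, and its fibers are convex subsets of the unit ball, possibly empty.

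Reparametrizing by $\int\omega(c')$, we may assume that a causal curve is \emph{normalized}, i.e.\ that $c'\in\gamma^1$ almost everywhere. It is then $1$-Lipschitz. Near each point there is a smooth function which increases at rate at least $1$ along normalized curves. Hence a normalized curve on $[0,T[$ has a limit at $T$ if and only if $T<\infty$. Future rays thus correspond to normalized curves defined on $[0,\infty[$.

\begin{lemma}\label{le:test}
Let $0<T\le\infty$, let $J$ be the closure of $[0,T[$ in $\R$, and let $c\colon J\to M$ be a normalized causal curve. Then $F_c=Rc_*k_{[0,T[}$ belongs to $\Pp(\lambda)$.
\end{lemma}

\begin{proof}
Let $\varphi(x)=0$ and $d\varphi(x)\in\lambda^a$. There are $a>0$ and an open neighborhood $U$ of $x$ over which $\langle d\varphi,v\rangle\le-a$ for $v\in\gamma^1$. The sets
$$
U_r=\{y\in U\colon|y-x|+2\varphi(y)/a<r,\ \varphi(y)>-r\},\qquad r>0\text{ small},
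$$
form a basis of neighborhoods of $x$, relatively compact in $U$. It is enough to show that $\rsect_{\{\varphi\ge0\}}(U_r;F_c)=0$. In other words, for each component $I$ of $c^{-1}(U_r)$ and for $I^-=I\cap\{\varphi\circ c<0\}$, we must check that $\rsect(I;k_{[0,T[})\isoto\rsect(I^-;k_{[0,T[})$.

On $I$, the function $\varphi\circ c$ decreases at rate at least $a$. So $I$ is bounded, and $I^-$ is a final segment of $I$. If $T\in I$, both complexes are zero. If not, $c$ leaves $U_r$ at time $\sup I$. Since $|c-x|+2\varphi(c)/a$ decreases on $I$, it leaves through $\{\varphi=-r\}$. Then $I^-$ is a non-empty interval, and the morphism is the identity of $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:convex}}

(a)$\Rightarrow$(b). If $c$ is a normalized future ray in $A$, then $F_c\in\Pp(\lambda)$ is supported in $A$, and $\rsect(M;F_c)=\rsect([0,\infty[\,;k)=k$.

(c)$\Rightarrow$(a). Given a compact set $D$, choose a smooth function $\chi\ge0$ on $\R$ which vanishes near $+\infty$, is larger than $1$ on $\varphi(D)$, and has $\chi'<0$ where $\chi>0$. Then $\chi\circ\varphi$ is a stable propagator for $\lambda_A$ over $D$, with $N=0$. Apply Theorem~\ref{th:main}.

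(b)$\Rightarrow$(c). Let $\gamma_A^1$ be the part of $\gamma^1$ over $A$. An \emph{$\eps$-path} is a finite concatenation of segments $t\mapsto y+tv$ in $V$, each contained in the open ball of radius $\eps$ about some $x$ with $(x,v)\in\gamma^1_A$. Let $O\subset V$ be an open ball. We claim that, for some $\eps>0$, the $\eps$-paths starting in $O$ have bounded duration.

If not, there are $(1/j)$-paths $c_j\colon[0,j]\to V$ starting in $O$. By Ascoli's theorem, a subsequence converges locally uniformly to a $1$-Lipschitz curve $c\colon[0,\infty[\,\to V$. For $t\geq0$ and $s>0$, the quotient $(c(t+s)-c(t))/s$ lies in the closed convex hull of
$$
\{v\colon(x,v)\in\gamma^1_A\text{ for some }x\text{ with }|x-c(t)|\le2s\},
$$
since the corresponding quotients for $c_j$ do when $j$ is large. As $\gamma_A^1$ is closed, with convex fibers in the unit ball, these compact sets decrease to the fiber of $\gamma^1_A$ at $c(t)$ when $s\downarrow0$. So $c(t)\in A$, and $c'(t)\in\gamma^1$ wherever the derivative exists. Thus $c$ is a future ray in $A$, which contradicts (b).

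Fix such an $\eps$. Let $w(y)$ be the supremum of $e^T$ over all $\eps$-paths of duration $T\ge0$ from $O$ to $y$, and let $w(y)=0$ if there is none. Then $w$ is bounded, has bounded support, and is at least $1$ on $O$. It is lower semi-continuous, because small translates of an $\eps$-path starting in $O$ are again such paths. Adding a segment to a path, we find
$$
w(y+sv)\ge e^sw(y)\quad\text{for }(x,v)\in\gamma^1_A,\quad|y-x|<\eps/2,\quad0\le s\le\eps/2.
$$
Let $b$ be the convolution of $w$ with a non-negative mollifier which is supported in $\{|z|<\eps/2\}$ and positive at $0$. Then $b\in C_c^\infty(V)$, $b\ge0$, and $b>0$ on $O$. Moreover $b(x+sv)\ge e^sb(x)$ for $(x,v)\in\gamma^1_A$ and small $s\geq0$. Hence $\langle db(x),v\rangle\ge b(x)$.

Let $b_j$ be the function so obtained for the ball $O=\{|y|<j\}$, and choose $a_j>0$ with $\|a_jb_j\|_{C^j}\le2^{-j}$. The sum $f=\sum_ja_jb_j$ is smooth, positive, tends to $0$ at infinity, and satisfies $\langle df,v\rangle\ge f>0$ on $\gamma^1_A$. The restriction of $\varphi=1/f$ to $M$ satisfies (c). \qed

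\subsection{Proof of Corollary~\ref{co:propag}}

\begin{lemma}\label{le:cut}
Let $F\in\Pp(\lambda)$ and let $U$ be open. If $U$ is a future set, then $\rsect_UF\in\Pp(\lambda)$. If $U$ is a past set, then $F_U\in\Pp(\lambda)$.
\end{lemma}

\begin{proof}
Let $U$ be a future set. Each point of $M$ has a compact neighborhood $K$ in which normalized causal curves have bounded duration, and it suffices to prove the estimate over $\Int(K)$. A causal curve in $K\cap U$ has a future endpoint, and this endpoint lies in $U$. So the closed subset $K\cap U$ of the manifold $U$ contains no future ray of $U$.

By Theorem~\ref{th:convex}, there is a smooth proper function $\varphi\colon U\to[0,\infty[$ with $d\varphi\in\lambda^a$ on $K\cap U$. Choose regular values $r_j\uparrow\infty$ and set $U_j=\{\varphi<r_j\}$. These sets are relatively compact in $U$. By (S1), $SS(k_{U_j})\subset\lambda^a\cup M$ over $\Int(K)$. By (S3), we have there
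$$
SS(\rsect_{U_j}F)\subset SS(F)+(\lambda\cup M).
$$
The right-hand side is disjoint from $\lambda^a$, since $\lambda+\lambda\subset\lambda$. As $\rsect_UF$ is the homotopy limit of the $\rsect_{U_j}F$, we conclude by (S4).

If $U$ is a past set, the same construction for $\gamma^a$ gives $SS(k_{U_j})\subset\lambda\cup M$ over $\Int(K)$. We then apply (S3) to $F_{U_j}=F\otimes k_{U_j}$, and (S4) to the homotopy colimit $F_U$.
\end{proof}

(i) The isomorphism means that $\rsect_W(M;F)=0$. If $W$ is a past set, then $M\setminus W$ is a future set, so $\rsect_WF\in\Pp(\lambda)$ by Lemma~\ref{le:cut} and (S1). If $W$ also contains no future ray, Theorem~\ref{th:convex} gives the vanishing.

Conversely, a normalized future ray $c$ in $W$ gives $\rsect_W(M;F_c)=k$. If $W$ is not a past set, there is a normalized causal curve $c\colon[0,T]\to M$ with $T>0$ and $c^{-1}(W)=\{T\}$. Then
$$
\rsect_W(M;F_c)=\rsect_{\{T\}}([0,T];k_{[0,T[})=k[-1].
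$$

(ii) By Lemma~\ref{le:cut}, Theorem~\ref{th:convex} applies to $F_U$ with $A=\overline U$.

(iii) Apply (ii) to $(\gamma,U^-)$ and to $(\gamma^a,U^+)$, and use the distinguished triangle $F_{U^-}\oplus F_{U^+}\to F\to F_{M_0}\xrightarrow{+1}$. \qed

\section{Applications to hyperbolic systems}

Here $k=\mathbb{C}$, $M$ is real analytic with complexification $X$, and $\shb_M$ is the sheaf of hyperfunctions. For a coherent $\shd_X$-module $\shm$, let
$$
\chv_M(\shm)=T^*M\cap C_{T^*_MX}(\chv(\shm))
$$
be its hyperbolic characteristic variety, which is stable under the antipodal map. Set $F=\rhom_{\shd_X}(\shm,\shb_M)$. We use two results of~\cite[\S11.5]{KS}. First, $SS(F)\subset\chv_M(\shm)$. Second, let $M_0$ be an analytic submanifold with complexification $Y$, such that $T^*_{M_0}M\cap\chv_M(\shm)\subset M$. Then $F|_{M_0}\simeq\rhom_{\shd_Y}(\shm_Y,\shb_{M_0})$, where $\shm_Y$ is the induced system.

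\begin{theorem}\label{th:hyp}
Let $\gamma$ be a cone field such that $\Int(\gamma^\circ)\cap\chv_M(\shm)=\emptyset$.
\begin{itemize}
\item[(i)] If $W$ is a closed past set containing no future ray, then
$$\rsect\bigl(M;\rhom_{\shd_X}(\shm,\Gamma_W\shb_M)\bigr)=0.$$
\item[(ii)] If $M_0$ is as above and satisfies the hypothesis of Corollary~\textup{\ref{co:propag}(iii)}, then
$$\rsect\bigl(M;\rhom_{\shd_X}(\shm,\shb_M)\bigr)\isoto\rsect\bigl(M_0;\rhom_{\shd_Y}(\shm_Y,\shb_{M_0})\bigr).$$
\end{itemize}
\end{theorem}

\begin{proof}
We have $F\in\Pp(\lambda\cup\lambda^a)$, and $\rsect_W\shb_M=\Gamma_W\shb_M$ by flabbiness. Apply Corollary~\ref{co:propag}.
\end{proof}

\begin{corollary}
Let $M$ be any time-oriented analytic Lorentzian manifold, and $P$ a second order analytic operator whose principal symbol is the dual metric. If $W$ is a closed past set containing no future-inextendible causal curve, then $P$ is an automorphism of $\Gamma_W(M;\shb_M)$.
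\end{corollary}

\begin{proof}
Let $\gamma$ be the closed future cone, so that $\Int(\gamma^\circ)$ consists of timelike covectors. If $\theta$ is timelike and $\eta$ is real, then $\sigma(P)(x;\theta+i\eta)\ne0$. Indeed, when the imaginary part vanishes, $\eta$ is spacelike or zero, and the real part cannot vanish. Hence $\theta\notin\chv_M(\shd_X/\shd_XP)$, see~\cite[\S3.1]{DS}. Apply Theorem~\ref{th:hyp}(i).
\end{proof}

Light-like covectors belong to $\chv_M(\shd_X/\shd_XP)$. So the closed light cone itself does not satisfy the hyperbolicity assumption of~\cite{DS} or~\cite{JS}.

\section{Causal manifolds and examples}\label{se:examples}

\subsection{Constant cones}

Let $\gamma_0\subset V$ be a closed proper convex cone. Let $\Omega_0\subset\Omega_1$ be open sets stable under translation by $\gamma_0$, such that $(x+\gamma_0)\setminus\Omega_0$ is compact for each $x\in\Omega_1$. Assume that $SS(F)$ avoids $\Int(\gamma_0^{\circ a})$ over an open neighborhood $M\subset\Omega_1$ of $W=\Omega_1\setminus\Omega_0$. Then $W$ is a past set in $M$. A causal curve in $W$ starting at $x$ stays in the compact set $(x+\gamma_0)\setminus\Omega_0\subset W$, and hence has a limit in $W$. Corollary~\ref{co:propag}(i) gives $\rsect(\Omega_1;F)\isoto\rsect(\Omega_0;F)$. This is the propagation statement of~\cite[Proposition~5.2.1]{KS}, which the theorem of~\cite{DS} does not recover.

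The counterexample of~\cite[Remark~1.6]{DS} is also explained. There $M=\R\times S^1$, the cone field is generated by the rotation, and the support $\{0\}\times S^1$ is a closed causal curve, hence the image of a future ray.

\subsection{Time functions}

In~\cite{JS} one is given a closed proper convex cone $\lambda_0\subset T^*M$ and a Cauchy time function $q$, which is proper on the future of each point, and one assumes $SS(F)\cap\lambda_0^a\subset M$. Taking a locally finite sum of constant cones, one finds a cone field $\gamma$ with $\gamma\setminus M\subset\Int(\lambda_0^\circ)$ and $F\in\Pp(\Int(\gamma^\circ))$. A future ray in $\{q\le a\}$ would stay in a compact set on which $dq$ has a positive lower bound on $\gamma^1$, which is absurd. So Corollary~\ref{co:propag} applies to the closed past sets contained in $\{q\le a\}$ and, if $F$ satisfies the same assumption for $\lambda_0^a$, to the level sets of $q$. This recovers the results (1) and (2) in the introduction of~\cite{JS}.

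\subsection{Non-convex cones}

Condition (P2) depends only on the characteristic of $k$. By Theorem~\ref{th:main}, the same is true of the vanishing property (a). The characteristic does matter.

\begin{proposition}
For each prime $\ell$ there are a manifold $M$ and an open cone $\lambda\subset T^*M$ such that condition \textup{(a)} of Theorem~\textup{\ref{th:main}} holds if and only if the characteristic of $k$ is not $\ell$.
\end{proposition}

\begin{proof}
Let $M$ be an open regular neighborhood in $\R^7$ of the complex obtained by attaching a $3$-cell to $S^2$ with degree $\ell$. It is simply connected, and it is acyclic over $k$ exactly when the characteristic is not $\ell$. Let $B=\{r\le1\}$ be a closed coordinate ball, $U=M\setminus B$, and $\lambda=T^*M\setminus SS(k_U)^a$. By (S1), this cone is independent of $k$.

If $M$ is not acyclic, then $k_U\in\Pp(\lambda)$ has non-zero cohomology $H^*(M,B;k)$. Suppose that $M$ is acyclic, and let $F\in\Pp(\lambda)$. Then $F$ vanishes on $\Int(B)$. For $x\in\partial B$ we have $dr(x)\notin SS(F)$, so $F_x=(\rsect_{\{r\ge1\}}F)_x=0$. On the simply connected set $U$, the sheaves $H^j(F)$ are locally constant, hence constant, say with stalk $L_j$. Therefore $H^*(M;H^j(F))=H^*(M,B;L_j)=0$. Since $M$ has finite cohomological dimension, $\rsect(M;F)=0$.
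\end{proof}

For $N=0$, the definition of a stable propagator does not involve $k$. The proposition thus shows that the auxiliary variables $\theta$ cannot be dispensed with in Theorem~\ref{th:main}.

\begin{remark}\label{re:unbounded}
Vanishing for bounded complexes alone does not imply (b) of Theorem~\ref{th:main}. Let $M=S^n\times\R$ with $n\ge2$, and let $o\in S^n$. Let $G\in\Der(k_M)$ be obtained by applying to $k_{\{o\}}$ the kernel quantizing the geodesic flow, and set $\lambda=T^*M\setminus SS(G)^a$. The complex $G$ is unbounded~\cite[Example~3.11]{GKS}, and its support meets $\{t=0\}$ only at $o$. By (S2), its direct image on $\R$ is locally constant, so $\rsect(M;G)=k$ and (b) fails. On the other hand, by~\cite[Proposition~3.12]{GKS}, a bounded $F\in\Pp(\lambda)$ is determined by its restriction to $\{t=0\}$. This restriction is supported at $o$. Hence $F\simeq G\otimes L$ for a complex of vector spaces $L$, and boundedness forces $F=0$.
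\end{remark}

\end{document}
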